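\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{remark}[theo]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Parallel queues with synchronization:\\ the exact range and accuracy of the many servers limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ parallel FCFS servers fed by a Poisson stream of jobs of rate $\lambda n$. Each job is split into pieces, which are routed at random and must start service together. We find an explicit $\lambda_c$ such that the stationary waiting time $W^{(n)}$ is infinite for all large $n$ if $\lambda>\lambda_c$. If $\lambda\le\lambda_c$, it is dominated by the maximum $W$ of a branching random walk, and converges to $W$ in total variation and with all its moments. Under a Cram\'er-type moment condition we then show that $\log\big(P(W>x)/P(W^{(n)}>x)\big)$ is of exact order $(1+x)\ep$, uniformly in $x\ge0$. As $\lambda$ increases to $\lambda_c$, the rate $\ep$ changes from $1/n$ to $\sqrt{\log n}/n$, then to $(n\sqrt{\log n})^{1-\alpha}$ with $1<\alpha<2$, and finally to $1/\log n$.

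\vspace{3mm}
\noindent{\em Keywords:} Queueing networks with synchronization, many servers limit, stability, high-order Lindley equation, rate of convergence, Cram\'er-Lundberg approximation.
\end{abstract}

\section{Introduction}

A large computation in a data center is usually cut into pieces that run on different machines. If the pieces communicate while they run, none of them can start until all of those machines are free. Machines that are ready early stay idle, and a delay at one of them spreads to the others. An operator needs to know how much traffic such a system can carry, and how far formulas derived for infinitely many machines can be trusted in a real one.

We address both questions for the model of Olvera-Cravioto and Ruiz-Lacedelli \cite{OR}. Jobs arrive at rate $\lambda n$ to $n$ FCFS servers. A job has a random number $N$ of pieces, with service times $\chi_1,\dots,\chi_N$, which are sent to distinct random servers and begin service simultaneously. The main theorem of \cite{OR} gives a sufficient condition for stability, and for the stationary waiting time $W^{(n)}$ to converge, weakly and with all its moments, to the endogenous solution of a high-order Lindley equation. It leaves out the boundary of that condition, has no converse, and states no rate of convergence.

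Our first result identifies the whole range of the limit. It holds up to and including
\begin{equation}\label{eq:lc}
\lambda_c=\sup_{\theta>0}\ \frac{\theta}{E\big[\sum_{j=1}^N(Ne^{\theta\chi_j}-1)\big]},
\end{equation}
and beyond $\lambda_c$ all large networks are unstable. The size and the service times of a job may be arbitrarily dependent, and no moment other than $E[N]$ is assumed to be finite. When $N$ is random, both the threshold and the limit $W$ differ from those stated in \cite{OR}; see Remark~\ref{R.bias}.

Our second result gives the exact order of the error. Under a Cram\'er-type moment condition, for all large $n$ and all $x\ge0$,
$$e^{-C(1+x)\ep}\le\frac{P(W^{(n)}>x)}{P(W>x)}\le e^{-c(1+x)\ep},$$
where $c,C>0$ are constants. The rate $\ep$ depends on the ratio $\alpha$ of the two roots of the Cram\'er-Lundberg equation. It is the usual mean-field rate $1/n$ only when $\alpha>2$, and it deteriorates to $1/\log n$ at $\lambda=\lambda_c$.

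The proofs rest on an exact formula that expresses $P(W>x)-P(W^{(n)}>x)$ as the expected integral of a nonnegative collision term. Its sign gives stability on the whole range, and two-sided estimates of it give the rate.

\subsection{Related literature}

\begin{enumerate}
\item {\bf Queues with synchronized service.} Karpelevich, Kelbert and Suhov \cite{KKS} introduced the predecessor graph and proved weak convergence for a variant with jobs of constant size. Random sizes and convergence of moments are considered in \cite{OR}. Our comparisons are with the arXiv version of that paper. We have not had access to its later journal version, and we do not claim the size-biasing in Remark~\ref{R.bias} as new.

\item {\bf The high-order Lindley equation.} Biggins \cite{B98} determined when the equation has solutions, including the boundary case. The tail of the endogenous solution is studied in \cite{JO,BCOP}, and in the boundary case in \cite{Mad}. These papers concern the limit rather than the finite network.

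\item {\bf Finite population effects in branching systems.} The speed of several $n$-particle systems with synchronization is known to converge to that of a branching process \cite{GJM,BS}. Our instability result is of this type. The slow convergence of such speeds was predicted in \cite{BD} and proved for branching with selection in \cite{BG}. Closest to our second result is the work of Derrida and Shi \cite{DS} on coalescing branching random walks. There the exponent $\min\{1,\alpha-1\}$ already appears, in an upper bound on the correction to a large deviation rate function. They do not obtain a matching lower bound or logarithmic factors, and they do not treat the critical case.
\end{enumerate}

Section~\ref{S.Model} describes the model. Section~\ref{S.Analysis} constructs the limit and states the two theorems. Section~\ref{S.Conc} contains concluding remarks, and Section~\ref{S.Proofs} contains the proofs.

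\section{Model description}\label{S.Model}

A job is a random vector $(N;\chi_1,\dots,\chi_N)$ with $N\ge1$ and $\chi_j\ge0$, whose law we call $Q$. To avoid trivialities we assume $P(N\ge2)>0$ and $P(\max_j\chi_j>0)>0$. The $n$th network receives i.i.d.\ jobs $(\hat N;\hat\chi_1,\dots,\hat\chi_{\hat N})$ with a law $Q_n$ under which $\hat N\le n$, at the epochs of a Poisson process of rate $\lambda n$, $\lambda>0$. The pieces of a job go to distinct servers $s_1,\dots,s_{\hat N}$, chosen uniformly and independently of everything else.

Let $V_i(t)$ be the time that server $i$ still needs, at time $t$, to clear the pieces assigned to it. Between arrivals $V_i$ decreases at unit speed until it reaches zero. An arriving job waits $\max_jV_{s_j}$, and it changes the state by
$$V_{s_j}\ \leftarrow\ \max_{j'}V_{s_{j'}}+\hat\chi_j,\qquad 1\le j\le\hat N.$$
Start the network empty at time $t_0<0$ and tag a job arriving at time $0$. As $t_0\to-\infty$ its waiting time increases to a limit $W^{(n)}$, and the network is {\em stable} if $W^{(n)}<\infty$ a.s. (In \cite{OR} the first arrival after time $0$ is tagged. It waits $(W^{(n)}-\tau_n)^+$, with $\tau_n$ an independent exponential of rate $\lambda n$, which affects neither stability nor the limit.)

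We write $Q_n\preceq Q$ if a job with law $Q_n$ can be obtained, in some coupling, by deleting pieces from a job with law $Q$. This covers both truncations proposed in \cite{OR}, namely $\min\{N,m_n\}$ and $N$ conditioned on $N\le m_n$, when the $\chi_j$ form a fixed sequence independent of $N$.

\subsection{The predecessor graph}

Rather than enumerate the paths of the predecessor graph, we keep only the heaviest path leading to each server. Read the arrivals backwards in time and define $\xi(t)\in[-\infty,\infty)^n$, $t\ge0$, as follows. Initially $\xi_i=0$ at the servers of the tagged job, and $\xi_i=-\infty$ elsewhere. The coordinates decrease at unit speed, and at each arrival
\begin{equation}\label{eq:dual}
\xi_{s_j}\ \leftarrow\ \max_{j'}\big(\xi_{s_{j'}}+\hat\chi_{j'}\big),\qquad 1\le j\le\hat N.
\end{equation}
We call the finite coordinates {\em particles}. By the two update rules, the quantity
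$$\max\Big\{\sup_{r\le t}\max_i\xi_i(r),\ \max_i\big(\xi_i(t)+V_i(-t)\big)\Big\}$$
does not depend on $t\in[0,|t_0|]$. Comparing $t=0$ with $t=|t_0|$ gives
$$W^{(n)}=\sup_{t\ge0}\max_i\xi_i(t).$$
The process $\xi$ is Markov. It is monotone in its initial state, it commutes with translations, and an arrival never lowers a coordinate. It is also {\em additive}: $\xi$ is the coordinatewise maximum of the processes started from each of its initial particles.

\section{Analysis of the steady-state waiting time}\label{S.Analysis}

Define a measure $\Lambda$ on pairs $(k,v)$ by
$$\int g(k,v)\,d\Lambda=\lambda E\Big[\sum_{j=1}^Ng(N,\chi_j)\Big],$$
and define $\Lambda_n$ from $Q_n$ in the same way. Then $\Lambda_n$ is the rate at which a given server receives pieces of length $v$ from jobs of size $k$. The mass of $\Lambda$ is $\lambda^*=\lambda E[N]$.

For large $n$ an arrival rarely meets two particles, so $\xi$ resembles the following branching process, which we call the {\em tree}. Particles move down at unit speed, and each is independently replaced, at rate $d\Lambda$, by $k$ particles at height $v$ above it. Let $V$ be the all-time maximum of the tree started from one particle at $0$, and let $W$ be the same maximum started from $N$ particles at $0$. Then
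\begin{equation}\label{eq:Lindley}
V\stackrel{\mathcal D}{=}\Big(\chi^*-\tau+\max_{1\le i\le N^*}V_i\Big)^+,\qquad W\stackrel{\mathcal D}{=}\max_{1\le i\le N}V_i .
\end{equation}
Here $(N^*,\chi^*)$ has law $\Lambda/\lambda^*$, $\tau$ is exponential of rate $\lambda^*$, the $V_i$ are copies of $V$, and all of these are independent of each other and of $N$. For constant $N$, $W$ is the endogenous solution of the high-order Lindley equation in \cite{KKS,OR}. Let
$$\psi(\theta)=\int(ke^{\theta v}-1)\,d\Lambda-\theta,$$
and define $\psi_n$ likewise from $\Lambda_n$. The ratio in \eqref{eq:lc} is upper semicontinuous and vanishes at $0$ and at $\infty$. Hence $\lambda\le\lambda_c$ if and only if $\psi(\theta)\le0$ for some $\theta>0$.

\subsection{Main result}

\begin{assum}\label{A.1}
$Q_n\to Q$ in total variation, and $E[\hat N]\to E[N]<\infty$.
\end{assum}

In the setting of \cite{OR}, where only the size distribution varies with $n$, this is part (i) of their Assumption~3.1.

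\begin{theo}\label{T.Range}
Suppose that Assumption~\ref{A.1} holds.
\begin{enumerate}
\item[(a)] If $\lambda>\lambda_c$, then $W^{(n)}=\infty$ a.s.\ for all sufficiently large $n$.
\item[(b)] If $\lambda\le\lambda_c$ and $Q_n\preceq Q$ for all $n$, then every network is stable and $W^{(n)}\le_{\rm st}W$. Moreover, $W^{(n)}\to W$ in total variation, and $E[(W^{(n)})^p]\to E[W^p]<\infty$ for all $p>0$.
\item[(c)] The convergence in (b) also holds without $Q_n\preceq Q$, provided $\limsup_n\psi_n(\beta)<0$ for some $\beta>0$.
\end{enumerate}
\end{theo}

Thus for truncated jobs the many servers limit holds if and only if $\lambda\le\lambda_c$.

\begin{remark}\label{R.bias}\rm
For constant $N$ the hypothesis of Theorem~3.2 in \cite{OR} is $\lambda<\lambda_c$. For random $N$ that theorem needs a correction. A job that precedes a given piece has the size-biased law of $N^*$, not the law of $N$, so $E[N]E[e^{\beta(\chi-\tau)}]$ must be replaced by $E[N^*e^{\beta(\chi^*-\tau)}]$. For instance, let $\chi_j\equiv1$, $P(N=k)\propto k^{-5/2}$ and $\hat N=\min\{N,n\}$. The hypotheses of \cite{OR} hold for small $\lambda$. But $E[N^2]=\infty$, so $\lambda_c=0$ and all large networks are unstable.
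\end{remark}

\subsection{Analyzing the error}

\begin{assum}\label{A.2}
The law $Q_n$ is obtained from $Q$ by keeping the first $\min\{N,n\}$ pieces, and $\lambda\le\lambda_c$. Writing $\{\theta>0:\psi(\theta)\le0\}=[\theta_1,\theta_2]$, there is $\delta>0$ such that
$$E\Big[N^2\sum_{j=1}^Ne^{(\theta_2+\delta)\chi_j}\Big]<\infty .$$
\end{assum}

The moment condition holds, for example, if $E[N^3]<\infty$ and the service times are bounded, or have a common gamma law given $N$. It implies that $\theta_1$ and $\theta_2$ are zeros of the strictly convex function $\psi$, and that they coincide exactly when $\lambda=\lambda_c$. Put $\alpha=\theta_2/\theta_1$ and
$$\ep=\begin{cases}
1/n,&\alpha>2,\\
\sqrt{\log n}\,/n,&\alpha=2,\\
\big(n\sqrt{\log n}\big)^{1-\alpha},&1<\alpha<2,\\
1/\log n,&\alpha=1.
\end{cases}$$

\begin{theo}\label{T.Rate}
Under Assumption~\ref{A.2} there are $c,C>0$ and $n_0$, depending only on $\lambda$ and $Q$, such that for all $n\ge n_0$ and all $x\ge0$,
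$$c(1+x)\ep\ \le\ \log\frac{P(W>x)}{P(W^{(n)}>x)}\ \le\ C(1+x)\ep .$$
\end{theo}

Since $P(W>x)$ is of order $e^{-\theta_2x}$ (Lemma~\ref{L.tail}), the theorem has three immediate consequences.
\begin{itemize}
\item The Kolmogorov distance between $W^{(n)}$ and $W$ is of exact order $\ep$, and so is $E[W^p]-E[(W^{(n)})^p]$ for each $p>0$.
\item $P(W^{(n)}>x_n)\sim P(W>x_n)$ if and only if $x_n\ep\to0$. A Cram\'er-Lundberg approximation for $W$ is therefore valid in the finite network exactly for $1\ll x\ll1/\ep$.
\item The exponential decay rate of $P(W^{(n)}>x)$ exceeds $\theta_2$ by an amount of order $\ep$.
\end{itemize}

The following heuristic explains $\ep$ when $1<\alpha<2$. About $e^{\theta_1z}$ particles pass through depth $z$, during a period of length about $\sqrt z$. The servers are therefore exhausted when $e^{\theta_1z}\approx n\sqrt z$. Each particle lost there would have caused a wait with probability about $e^{-\theta_2z}$, so the total loss is $e^{(\theta_1-\theta_2)z}\approx(n\sqrt{\log n})^{1-\alpha}$. For $\alpha>2$ collisions among the first few particles matter more.

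As an example, take $N\equiv2$ and exponential service times of mean one, and let $\rho=2\lambda$ be the load per server. The roots solve $\theta^2-(1-\rho)\theta+\rho=0$. The limit holds exactly for $\rho\le3-2\sqrt2\approx0.1716$, and the error is of order $1/n$ exactly for $\rho<(13-3\sqrt{17})/4\approx0.1577$.

\section{Concluding remarks}\label{S.Conc}

For truncated jobs, the many servers limit is conservative for every $n$, and it identifies the capacity of a large network. Near capacity, however, its accuracy improves very slowly with the number of servers. We have determined the order of the error but not its leading constant, and we have not determined the order when Assumption~\ref{A.2} fails. Nor do we estimate how fast the capacity of the $n$th network approaches $\lambda_c$; the work in \cite{BD,BG} suggests a difference of order $(\log n)^{-2}$.

\section{Proofs}\label{S.Proofs}

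We begin with notation. Let $u(y)=P(V\le y)$, $\bar u=1-u$ and $T_x=\inf\{t:\max_i\xi_i(t)>x\}$, so that $\{W^{(n)}>x\}=\{T_x<\infty\}$. We write $P_\ell$ for the law of $\xi$ started from $\ell$ particles at $0$. Put $\ip h\xi=\sum_ih(\xi_i)$, with $h(-\infty)=0$, and let $\cL$ be the generator of $\xi$. Since jumps occur at a bounded rate, Dynkin's formula holds for bounded functions of $(t,\xi)$ that are absolutely continuous along the deterministic motion. For unbounded nonnegative functions we use only inequalities, which follow by localization.

The symbol $\mathbf E$ averages over one arrival with $\xi$ held fixed. For that arrival put $b_j=\xi_{s_j}+\hat\chi_j$, and let $j_0$ be an index maximizing $b_j$. Since each $s_j$ is uniform,
\begin{equation}\label{eq:palm}
\lambda n\,\mathbf E\sum_jg_{s_j}(\hat N,\hat\chi_j)=\sum_{i=1}^n\int g_i(k,v)\,d\Lambda_n .
\end{equation}
If $Q_n\preceq Q$, then
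\begin{equation}\label{eq:order}
\int g\,d\Lambda_n\le\int g\,d\Lambda\quad\text{for all $g\ge0$ that are nondecreasing in $k$.}
\end{equation}

Let $M_th(a)$ be the expected sum of $h$ over the tree at time $t$, started from one particle at $a$. The generator of $M_t$ is
$$\cA h(a)=-h'(a)+\int\big(kh(a+v)-h(a)\big)\,d\Lambda,$$
and we define $\cA_n$ from $\Lambda_n$. An arrival changes $\ip h\xi$ by $\hat Nh(b_{j_0})-\sum_jh(\xi_{s_j})$, so \eqref{eq:palm} gives
\begin{equation}\label{eq:linear}
\cL\ip h\xi=\ip{\cA_nh}\xi-\lambda n\,\mathbf E\Big[\hat N\sum_{j\ne j_0}h(b_j)\Big].
\end{equation}
Suppose that $Q_n\preceq Q$ and that $h\ge0$ is nondecreasing. Then $\cA_nh\le\cA h$ by \eqref{eq:order}. Applying this to $M_{t-r}h$ and to $e^{\beta\cdot}$, $\beta>0$, shows that
\begin{equation}\label{eq:first}
E\ip h{\xi(t)}\le\ip{M_th}{\xi(0)},\qquad e^{-t\psi(\beta)}\ip{e^{\beta\cdot}}{\xi(t)}\ \text{is a supermartingale.}
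\end{equation}
The second statement also holds for the tree. Hence $\bar u(y)\le e^{-\beta y}$ whenever $\psi(\beta)\le0$.

\begin{lemma}\label{L.couple}
Suppose $\int k\,d\Lambda<\infty$. The particles of $\xi$ and of the tree can be coupled so that, while they coincide and number $m$, they separate at rate at most
$$d_n(m)=m\|\Lambda_n-\Lambda\|+2m\int\min\{1,km/n\}\,d\Lambda_n,$$
where $\|\cdot\|$ is the total variation norm. This remains true if particles are removed from both systems on reaching a fixed level. If $\|\Lambda_n-\Lambda\|\to0$, the two systems, started from the same particles, coincide on any fixed time interval with probability tending to one.
\end{lemma}

\begin{proof}
By symmetry the unlabeled positions of the particles form a Markov process. The server of a given particle receives pieces at rate $\Lambda_n$. If the other $k-1$ servers of the job carry no particle, the transition is that of the tree. This fails with probability at most $\min\{1,(k-1)(m-1)/(n-1)\}\le\min\{1,km/n\}$. So the two jump kernels differ in norm by at most $d_n(m)$, and we couple them maximally. For the last claim, $d_n(m)\to0$ for each $m$, and the tree does not explode.
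\end{proof}

Assumption~\ref{A.1} makes $\hat N$ uniformly integrable, so it implies $\|\Lambda_n-\Lambda\|\to0$.

\medskip

\begin{proof}[Proof of Theorem \ref{T.Range} (Instability)]
Discard the jobs with more than $K$ pieces or with a piece longer than $K$. This lowers $\xi$. Let $\psi^K$ correspond to the thinned tree, so that $\psi^K\uparrow\psi$. For large $K$ the sets $\{\theta\ge0:\psi^K(\theta)\le0\}$ are compact. They decrease in $K$, and their intersection is empty because $\lambda>\lambda_c$. Fix a large $K$ for which the set is empty. Then $\gamma=\inf_{\theta>0}\psi^K(\theta)/\theta>0$.

Let $R_t\ge-t$ be the top position at time $t$ in the thinned tree started from one particle at $0$. By the Hammersley-Kingman-Biggins theorem \cite{B76}, $R_t/t\to\gamma$ a.s.\ along the integers. Fatou's lemma gives $t$ and $b$ with $E[R_t\wedge b]>0$. By Lemma~\ref{L.couple}, the top position $R^{(n)}_t\ge-t$ of the thinned process $\xi$ also has positive mean for large $n$.

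At each multiple of $t$, keep only one top particle. By monotonicity, $\max_i\xi_i(jt)$ dominates a sum of $j$ i.i.d.\ copies of $R_t^{(n)}$, so it tends to infinity a.s.
\end{proof}

The next lemma is the exact formula for the error. It evaluates on the finite network the product that, as in McKean's work \cite{McK}, is a martingale on the tree.

\begin{lemma}\label{L.identity}
Let $\lambda\le\lambda_c$, $Q_n\preceq Q$, $x\ge0$ and $H_x(\xi)=\prod_iu(x-\xi_i)$. Then $\cL H_x(\xi)\ge0$ whenever $\max_i\xi_i\le x$. Moreover, from any initial state,
\begin{equation}\label{eq:identity}
P(T_x=\infty)=H_x(\xi(0))+E\int_0^{T_x}\cL H_x(\xi(t))\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Lindley}, $u$ is Lipschitz on $[0,\infty)$, where $u'(y)=\int(u(y)-u(y-v)^k)\,d\Lambda$. Put
$$u_i=u(x-\xi_i),\qquad A_j=u(x-b_j)^{\hat N}\le u_{s_j},\qquad \Pi=\prod_{i\notin\{s_1,\dots,s_{\hat N}\}}u_i .$$
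An arrival changes $H_x$ from $\Pi\prod_ju_{s_j}$ to $\Pi A_{j_0}$. Using \eqref{eq:palm} for the drift term, we obtain
\begin{equation}\label{eq:LH}
\cL H_x=\lambda n\,\mathbf E[D]+\sum_ie_i\prod_{i'\ne i}u_{i'},\qquad e_i=\int\big(u_i-u(x-\xi_i-v)^k\big)\,d(\Lambda-\Lambda_n),
\end{equation}
where
\begin{align}
D&=\Pi\Big[A_{j_0}-\prod_ju_{s_j}+\sum_j(u_{s_j}-A_j)\prod_{j'\ne j}u_{s_{j'}}\Big]\notag\\
&=\Pi\Big[A_{j_0}\Big(1-\prod_{j\ne j_0}u_{s_j}\Big)+\sum_{j\ne j_0}(u_{s_j}-A_j)\prod_{j'\ne j}u_{s_{j'}}\Big].\label{eq:D}
\end{align}
Thus $D\ge0$, and $e_i\ge0$ by \eqref{eq:order}.

Now apply Dynkin's formula at $t\wedge T_x$. Since $H_x(\xi(T_x))=0$, it remains to show that $\max_i\xi_i(t)\to-\infty$ a.s.\ on $\{T_x=\infty\}$, for then $H_x(\xi(t))\to1$ there. This is trivial if the service times vanish under $Q_n$. Otherwise, whenever $\max_i\xi_i(t)\ge-b$, the conditional probability of $\{T_x<\infty\}$ given the past is at least $P_1(T_{x+b}<\infty)>0$. By L\'evy's zero-one law this conditional probability tends to zero on $\{T_x=\infty\}$, and the claim follows.
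\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Range} (Stability and many servers limit)]
In case (b), Lemma~\ref{L.identity} gives
$$P(W^{(n)}\le x)\ge E[u(x)^{\hat N}]\ge E[u(x)^N]=P(W\le x).$$
In case (c), $\psi(\beta)\le\liminf_n\psi_n(\beta)<0$, so $\lambda\le\lambda_c$, and we use \eqref{eq:first} with $Q_n$ in place of $Q$. In both cases $P(W^{(n)}>x)\le E[\hat N]e^{-\beta x}$ for some $\beta>0$ and all large $n$. It therefore suffices to prove convergence in total variation.

Let $p_n(t)$ and $p(t)$ be the probabilities that $\xi$ and the tree, respectively, have a particle above $0$ at some time in $[t,\infty)$. Outside these events the all-time maximum is attained in $[0,t]$. By Lemma~\ref{L.couple}, it is enough to show that $p(t)$ and $\limsup_np_n(t)$ vanish as $t\to\infty$.

The zero-one law argument above also applies to the tree, and gives $p(t)\to0$. In case (b), $p_n(t)\le E[1-H_0(\xi(t))]$ by Lemma~\ref{L.identity}, and the right side tends to $p(t)$ by Lemma~\ref{L.couple}. In case (c), $p_n(t)\le E[\hat N]e^{t\psi_n(\beta)}$ by \eqref{eq:first}.
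\end{proof}

We turn to Theorem~\ref{T.Rate}. From now on Assumption~\ref{A.2} holds, $\theta=\theta_2$, $\delta\le\theta$, and $n$ is large. The constants $c,C$ may change from line to line but do not depend on $n$ or $x$. Note that $\int k^2e^{(\theta+\delta)v}d\Lambda<\infty$, and therefore
\begin{equation}\label{eq:trunc}
\int_{k>n}ke^{\theta v}\,d\Lambda\le C/n .
\end{equation}

For $i=1,2$, let $\mathbb P^i_a$ be the law of a process $S$ that starts at $a$, moves down at unit speed, and makes upward jumps of size $v$, marked by $k$, at rate $ke^{\theta_iv}d\Lambda$. Its mean drift is $\psi'(\theta_i)$, and its jumps have an exponential moment. The many-to-one formula states that
$$M_th(a)=\mathbb E^i_a\big[e^{\theta_i(a-S_t)}h(S_t)\big],$$
and it holds equally for functionals of the ancestral path up to a stopping time. If $\alpha>1$, both drifts are nonzero, so the expected time that $S$ spends in a unit interval is uniformly bounded.

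Let $T^+$ be the first time that $S>0$, and let $T^-_w$ be the hitting time of $-w$. Let $\mu(dy)=\big(\int_{v>y}ke^{\theta_1v}d\Lambda\big)dy$ on $(0,\infty)$, a measure of mass $1+\psi'(\theta_1)\le1$. Its renewal function $U(z)=\sum_{j\ge0}\mu^{*j}[0,z]$ is subadditive, with $U(0)=1$ and $U=0$ on $(-\infty,0)$. It is bounded if $\alpha>1$, and of order $1+z$ if $\alpha=1$. It is the scale function of $-S$ under $\mathbb P^1$, and we use the following classical facts \cite[Chapter 8]{Kyp}, valid for $a\le0$.
\begin{enumerate}
\item[(F1)] $U(-S_{t\wedge T^+})$ is a $\mathbb P^1_a$-martingale, and $\mathbb P^1_a(T^-_w<T^+)=U(-a)/U(w)$ for $w\ge-a$.
\item[(F2)] Under $\mathbb P^1_a$, the expected occupation measure of $S$ before $T^+$ has density $U(-a)-U(b-a)$ at $b<0$. This is at most $U(-a)\wedge U(-b)$, and it equals $1$ if $a=0$.
\item[(F3)] $\mathbb E^1_0\int_0^{T^+}g(t,S_t)\,dt=\int_0^\infty\mathbb E^1_0[g(T^-_w,-w)]\,dw$ for $g\ge0$.
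\end{enumerate}
Fact (F3) is time reversal: $\mathbb P^1_0(S_t\in db,\,T^+>t)=\mathbb P^1_0(S_t\in db,\,S_t=\min_{r\le t}S_r)$, and the minimum decreases at unit speed while $S$ is at it.

The next lemma is a weak form of the tail asymptotics in \cite{JO,BCOP,Mad}. We prove it under our hypotheses.

\begin{lemma}\label{L.tail}
For $y\ge0$, $\ ce^{-\theta y}\le\bar u(y)\le P(W>y)\le E[N]e^{-\theta y}$.
\end{lemma}

\begin{proof}
Only the first inequality needs proof. Put $q(a)=\bar u(-a)\le\min\{1,e^{\theta a}\}$ and $f(a)=e^{-\theta a}q(a)$. From \eqref{eq:Lindley} and the inequality $1-(1-q)^k\ge kq/(1+kq)$ we get, for $a\le0$,
$$f(a)\ge\int_0^\infty e^{-(\lambda^*+\theta)t}\int\frac{f(a-t+v)}{1+kq(a-t+v)}\,ke^{\theta v}\,d\Lambda\,dt .$$
Here $\lambda^*+\theta$ is the jump rate under $\mathbb P^2_a$, and $T^+<\infty$ a.s.\ because $\psi'(\theta)\ge0$. Iterate until $T^+$ and apply Jensen's inequality. With sums over the jump times $t$ and their marks $k_t$,
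$$-\log f(a)\le\mathbb E^2_a\Big[\theta S_{T^+}+\sum_{t\le T^+}k_tq(S_t)\Big]\le C\,\mathbb E^2_a\sum_{t\le T^+}k_te^{\delta S_t}\le C\,\mathbb E^2_a\int_0^{T^+}e^{\delta S_t}dt .$$
The last step is the compensation formula. The right side is bounded in $a$, by the bound on occupation times if $\alpha>1$ and by (F2) if $\alpha=1$.
\end{proof}

To measure collisions, let $Z(y)=\#\{i:\xi_i>y\}$ and define
$$Y=\ip{e^{\theta\cdot}}\xi,\qquad \cC^\circ=\frac1n\sum_{i\ne i'}e^{\theta(\xi_i\wedge\xi_{i'})},\qquad \cC=\cC^\circ+\frac Yn=\frac\theta n\int_{\mathbb R}e^{\theta y}Z(y)^2dy .$$
These are nondecreasing functions of $\xi$. A subscript $t$ denotes evaluation at $\xi(t)$. We have
\begin{equation}\label{eq:coll}
c\,\cC^\circ\le\lambda n\,\mathbf E\Big[\hat N\sum_{j\ne j_0}e^{\theta b_j}\Big]\le C\,\cC^\circ .
\end{equation}
Indeed, when $\hat N\ge2$ the sum lies between $e^{\theta(\xi_{s_1}\wedge\xi_{s_2})}$ and
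$\sum_{j<j'}(e^{\theta\hat\chi_j}+e^{\theta\hat\chi_{j'}})e^{\theta(\xi_{s_j}\wedge\xi_{s_{j'}})}$, and each pair $(s_j,s_{j'})$ is uniform.

\begin{lemma}\label{L.LH}
If $\max_i\xi_i\le x$, then $\cL H_x\le Ce^{-\theta x}\cC$. There is $\eta_0\in(0,1/2)$ such that $\cL H_x\ge ce^{-\theta x}\cC^\circ$ whenever $Y\le\eta_0e^{\theta x}$.
\end{lemma}

\begin{proof}
By \eqref{eq:D},
$$D\le\sum_{j\ne j_0}(1-u_{s_j})+\sum_{j\ne j_0}(u_{s_j}-A_j)=\sum_{j\ne j_0}(1-A_j)\le\hat N\sum_{j\ne j_0}e^{\theta(b_j-x)} .$$
Also $e_i\le Ce^{\theta(\xi_i-x)}/n$ by \eqref{eq:trunc}. The upper bound now follows from \eqref{eq:LH} and \eqref{eq:coll}.

For the lower bound, fix $k_0\ge2$ and $v_0$ such that $P(N=k_0,\max_j\chi_j\le v_0)>0$, and keep only these jobs in \eqref{eq:LH}. We have $\Pi\ge1-\eta_0$ and $A_{j_0}\ge1-k_0e^{\theta v_0}\eta_0$, and both exceed $1/2$ if $\eta_0$ is small. Then \eqref{eq:D} and Lemma~\ref{L.tail} give
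$$D\ge\tfrac14\min\{1-u_{s_1},1-u_{s_2}\}\ge ce^{\theta(\xi_{s_1}\wedge\xi_{s_2}-x)} .$$
Averaging over $(s_1,s_2)$ completes the proof.
\end{proof}

Put $J_\ell(x)=P_\ell(T_x=\infty)-u(x)^\ell$, which is nonnegative by Lemma~\ref{L.identity}. We first bound it from above.

\begin{prop}\label{P.upper}
For $1\le\ell\le n$ and $x\ge0$, $\ J_\ell(x)\le C\ell^2(1+x)\ep e^{-\theta x}$.
\end{prop}

\begin{proof}
{\em Case $\alpha>1$.} By \eqref{eq:identity} and Lemma~\ref{L.LH}, it suffices to bound $E_\ell\int_0^{T_x}\cC_t\,dt$. We use a convex function with concave derivative, in the manner of \cite{TV}. Let $\varphi(z)=z^2/n$ for $0\le z\le n$ and $\varphi(z)=2z-n$ for $z\ge n$. For $z,d\ge0$ and $k\ge1$,
$$\varphi(z)\le\min\{z^2/n,2z\},\qquad\varphi(kz)\le k^2\varphi(z),\qquad\varphi(z+d)\le\varphi(z)+\varphi'(z)d+\varphi(d).$$

Let $G_t=M_t1_{(0,\infty)}$. Fix $t$ and $y$, and for $0\le r\le t$ put $h_r=G_{t-r}(\cdot-y)$ and $\Phi_r=\ip{h_r}{\xi(r)}$. Then $\Phi_t=Z_t(y)$. The function $h_r$ is nondecreasing, and $(\partial_r+\cA_n)h_r\le(\partial_r+\cA)h_r=0$. An arrival increases $\Phi$ by at most $d_{j_0}$, where $d_j=\hat Nh_r(b_j)-h_r(\xi_{s_j})\ge0$. So it increases $\varphi(\Phi)$ by at most $\sum_j(\varphi'(\Phi)d_j+\varphi(d_j))$. By \eqref{eq:palm} and \eqref{eq:order},
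$$(\partial_r+\cL)\varphi(\Phi)\le\sum_i\int k^2\varphi\big(h_r(\xi_i+v)\big)\,d\Lambda .$$
Since $Z_t(y)\le n$, Dynkin's formula yields
$$\frac1nE_\ell\big[Z_t(y)^2;\,t<T_x\big]\le\ell^2\varphi(G_t(-y))+E_\ell\int_0^{t\wedge T_x}\sum_i\int k^2\varphi\big(G_{t-r}(\xi_i(r)+v-y)\big)\,d\Lambda\,dr .$$
Multiply by $\theta e^{\theta y}$ and integrate over $y$ and $t$. After a translation in $y$ we obtain
\begin{equation}\label{eq:rho}
E_\ell\int_0^{T_x}\cC_t\,dt\le\rho_n\Big(\ell^2+C\,E_\ell\int_0^{T_x}Y_t\,dt\Big),\qquad\rho_n=\theta\int_{\mathbb R}\int_0^\infty e^{-\theta z}\varphi(G_t(z))\,dt\,dz .
\end{equation}

By the many-to-one formula, $G_t(z)=e^{\theta_iz}\mathbb E^i_z[e^{-\theta_iS_t};S_t>0]$. Hence
\begin{equation}\label{eq:G}
G_t(z)\le e^{\theta_iz},\qquad\int_0^\infty G_t(z)\,dt\le Ce^{\theta_iz},\qquad i=1,2 .
\end{equation}
For $z\ge0$ we also have $\sup_tG_t(z)\le Ce^{\theta_1z}(1+z)^{-1/2}$. For $t\le z/2$ this holds because $S_t\ge z/2$. For $t>z/2$ it holds because, by the Berry-Esseen theorem, $S_t$ lies in any given unit interval with probability at most $C(1+t)^{-1/2}$.

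Define $L$ by $e^{\theta_1L}=n\sqrt{\log n}$. Use $\varphi(G)\le G^2/n$ for $z\le L$ and $\varphi(G)\le2G$ for $z>L$. Then
$$\rho_n\le\frac Cn\int_{-\infty}^0e^{\theta z}dz+\frac Cn\int_0^L\frac{e^{(2\theta_1-\theta)z}}{\sqrt{1+z}}\,dz+C\int_L^\infty e^{(\theta_1-\theta)z}dz\le C\ep$$
in each of the cases $\alpha>2$, $\alpha=2$ and $1<\alpha<2$. Finally, by \eqref{eq:first} and \eqref{eq:G},
$$E_\ell\int_0^{T_x}Y_t\,dt\le\ell\theta\int_{-\infty}^xe^{\theta y}\int_0^\infty G_t(-y)\,dt\,dy\le C\ell(1+x).$$
Substituting in \eqref{eq:rho} proves this case.

\smallskip
{\em Case $\alpha=1$.} Let $L=(\log n)/(5\theta)$. Since $J_\ell(x)\le\ell e^{-\theta x}$, we may assume $x\le L$. Remove particles from the tree and from $\xi$ when they reach $-L$. For $\xi$, this can only lower the probability of exceeding $x$.

In the tree, by (F1), the expected number of particles that first reach $-L$ without an ancestor having exceeded $x$ is $\ell e^{\theta L}U(x)/U(x+L)$. Each of them would have had a descendant above $x$ with probability at most $e^{-\theta(x+L)}$. So the removal lowers the probability that the tree exceeds $x$ by at most $C\ell(1+x)e^{-\theta x}/L$.

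Stop the pruned tree when it exceeds $x$, and let $m(t)$ be its size before that time. By (F2),
$$E\int m(t)\,dt\le\ell e^{\theta L}\int_0^{x+L}U(z)\,dz\le C\ell L^2e^{\theta L}.$$
Particles are born at rate $m(t)\int k\,d\Lambda$, so their expected total number obeys a bound of the same form. Hence $m(t)$ ever exceeds $\sqrt n$ with probability at most $C\ell L^2e^{\theta L}/\sqrt n$. While $m\le\sqrt n$, the separation rate in Lemma~\ref{L.couple} is at most $Cm^2/n\le Cm/\sqrt n$. The coupling therefore fails with probability at most
$$C\ell L^2e^{\theta L}n^{-1/2}=C\ell L^2n^{-3/10}\le C\ell e^{-\theta x}/L .$$
Adding the two errors proves this case.
\end{proof}

By Proposition~\ref{P.upper} and Lemma~\ref{L.tail}, there are $c_1,c_2\in(0,1)$ such that
\begin{equation}\label{eq:moderate}
P_1(T_y<\infty)\ge c_1e^{-\theta y}\qquad\text{whenever $y\ge0$ and }(1+y)\ep\le c_2 .
\end{equation}

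The next lemma is the key to the lower bound. It says that the descendants of one particle suffer collisions of order $\ep$, even if an unlikely event is excluded.

\begin{lemma}\label{L.key}
There is $\eta\in(0,1)$ such that $E_1\int_0^\sigma\cC^\circ_t\,dt\ge c\ep$ for every stopping time $\sigma$ of the arrival process with $P_1(\sigma<\infty)\le\eta$.
\end{lemma}

\begin{proof}
With probability at least some $p_0>0$, the initial particle meets a job with two or more pieces during $[0,1]$. In that case $\cC^\circ_t\ge e^{-2\theta}/n$ on $[1,2]$. Taking $\eta=p_0/2$ settles the case $\alpha>2$, so assume $\alpha\le2$.

\smallskip
{\em Step 1: a killed process.} Let $\zeta$ start like $\xi$ and use the same arrivals, with three changes. Jobs that had more than $n$ pieces before truncation are ignored. Each particle is removed at an independent rate $\Lambda(k>n)$. Particles are removed as soon as they exceed $0$. Then $\zeta\le\xi$.

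Let $h\ge0$ vanish on $(0,\infty)$. The computation leading to \eqref{eq:linear} shows that the generator of $\zeta$ maps $\ip h\zeta$ to $\ip{\cA h}\zeta-\Gamma_h$, where, with $b_j$ now computed from $\zeta$,
$$\Gamma_h=\lambda n\,\mathbf E\Big[N\sum_{j\ne j_0}h(b_j);\,N\le n\Big]+\sum_i\int_{k>n}kh(\zeta_i+v)\,d\Lambda .$$
By \eqref{eq:trunc} and \eqref{eq:coll},
\begin{equation}\label{eq:Gamma}
0\le\Gamma_h\le C\,\cC(\zeta)\,\sup_ah(a)e^{-\theta a}.
\end{equation}
Since $\Gamma_h\ge0$, first moments of $\zeta$ are bounded by those of the tree killed above $0$. In particular, by (F2),
\begin{equation}\label{eq:green}
E\int_0^\infty\ip{e^{\gamma\cdot}}{\zeta(t)}\,dt\le\frac1{\gamma-\theta_1}\qquad\text{for }\gamma>\theta_1 .
\end{equation}

Let $F(a)=e^{\theta_1a}U(-a)$, the function that defines the truncated martingales of \cite{BK}, and put $\Phi=\ip F\zeta$. By (F1), $\cA F=0$ on $(-\infty,0]$, so $\Phi$ is a supermartingale. Choose $\gamma\in(\theta_1,2\theta_1)$ with $\gamma\le\theta+\delta$. Then $F^2\le Ce^{\gamma\cdot}$. The squared jump of $\Phi$ at an arrival is at most $\sum_j(N^2F(b_j)^2+NF(\zeta_{s_j})^2)$. So the generator of $\zeta$ applied to $\Phi^2$ is at most $C\ip{e^{\gamma\cdot}}\zeta$. By \eqref{eq:green}, $E[\Phi^2]\le C$ at every bounded stopping time.

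\smallskip
{\em Step 2: particles at depth $z$.} For all $z$ larger than a constant $z_0$, there is a time interval $I_z$ with $\mathbb P^1_0(T^-_w\in I_z)\ge1/3$ for $w\in[z-1,z]$, as follows. If $\alpha>1$, then $T^-_w$ has mean $w/|\psi'(\theta_1)|$ and variance proportional to $w$, so we can take $|I_z|\le C\sqrt z$ and $I_z\subset[0,Cz]$. If $\alpha=1$, the central limit theorem allows $I_z=[0,Cz^2]$. We will only use $z=O(\log n)$, so $I_z\subset[0,t^*)$ with $t^*=(\log n)^3$.

Let $B=(-z,-z+1]$. Define $h(t,a)=0$ for $a>0$, and
$$h(t,a)=\mathbb E^1_a\int_0^{T^+}e^{\theta_1(a-S_r)}1(t+r\in I_z,\,S_r\in B)\,dr,\qquad a\le0 .$$
Then $(\partial_t+\cA)h=-1_{I_z}(t)1_B(a)$ for $a\le0$, and $h(t^*,\cdot)=0$. Moreover,
$$h(0,0)\ge\tfrac13e^{\theta_1(z-1)},\qquad h(t,a)\le e^{\theta_1z}F(a),\qquad h(t,a)\le CU(z)e^{\theta(a+z)} .$$
The first bound follows from (F3) and the second from (F2). The third follows from (F2) if $\alpha=1$, and from \eqref{eq:G} if $\alpha>1$.

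Let $Z^\zeta_t(y)$ count the particles of $\zeta(t)$ above $y$, and put $\cE=E\int_0^{\sigma\wedge t^*}\cC(\zeta(t))\,dt$. Dynkin's formula at $\sigma\wedge t^*$, together with \eqref{eq:Gamma}, gives
$$h(0,0)\le E\int_{I_z\cap[0,\sigma)}Z^\zeta_t(-z)\,dt+e^{\theta_1z}E[\Phi_\sigma;\sigma<t^*]+CU(z)e^{\theta z}\cE .$$
By Step 1 and the Cauchy-Schwarz inequality, the middle term is at most $C\sqrt\eta\,e^{\theta_1z}$. So for small $\eta$,
\begin{equation}\label{eq:balance}
c\,e^{\theta_1z}\le E\int_{I_z\cap[0,\sigma)}Z^\zeta_t(-z)\,dt+CU(z)e^{\theta z}\cE .
\end{equation}

\smallskip
{\em Step 3: $\cE\ge c\ep$.} There are only $n$ servers, so the expectation in \eqref{eq:balance} is at most $n|I_z|$.

If $\alpha=1$, take $e^{\theta z}=n^2$. Then $n|I_z|=o(e^{\theta z})$, and so $\cE\ge c/U(z)\ge c/\log n$.

If $1<\alpha<2$, take $e^{\theta_1z}=Kn\sqrt{\log n}$, with $K$ so large that $n|I_z|$ is at most half of the left side of \eqref{eq:balance}. Then $\cE\ge ce^{(\theta_1-\theta)z}\ge c\ep$.

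If $\alpha=2$, we may assume $\cE\le\ep$. For $z_0\le z\le z_1=(\log n)/(2\theta_1)$, the last term in \eqref{eq:balance} is then $o(e^{\theta_1z})$ uniformly. The Cauchy-Schwarz inequality gives $E\int_0^{\sigma\wedge t^*}Z^\zeta_t(-z)^2dt\ge ce^{2\theta_1z}/\sqrt z$. Since $\theta=2\theta_1$, we get $\cE\ge(c/n)\int_{z_0}^{z_1}z^{-1/2}dz\ge c\ep$.

It remains to replace $\cC$ by $\cC^\circ$. The diagonal term $\ip{e^{\theta\cdot}}\zeta/n$ contributes at most $C/n$ to $\cE$ if $\alpha>1$, by \eqref{eq:green}. It contributes at most $t^*/n$ if $\alpha=1$, by \eqref{eq:first}. Both amounts are $o(\ep)$, and $\cC^\circ(\zeta)\le\cC^\circ(\xi)$.
\end{proof}

We now apply Lemma~\ref{L.key} each time that $\xi$ reaches a new level on its way to $x$.

\begin{prop}\label{P.lower}
For each fixed $\ell$ there are $x_0$ and $c>0$ such that, for $x\ge x_0$,
\begin{equation}\label{eq:accum}
E_\ell\int_0^{T_x}\cC^\circ_t\,1(Y_t\le\eta_0e^{\theta x})\,dt\ge c\min\{1,(1+x)\ep\}.
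\end{equation}
Moreover, $J_\ell(x)\ge c\min\{1,(1+x)\ep\}e^{-\theta x}$ for all $x\ge0$.
\end{prop}

\begin{proof}
Put $K=2\ell/c_1$ and $K'=K/\eta$. For $y\ge0$ with $(1+y)\ep\le c_2$, let
$$B_y=\{T_y<\infty,\ Y_{T_y}\le Ke^{\theta y}\},\qquad\sigma_y=\inf\{t\ge T_y:Y_t>K'e^{\theta y}\}.$$
Since $Y$ is a nonnegative supermartingale with $Y_0=\ell$, \eqref{eq:moderate} gives $P_\ell(B_y)\ge c_1e^{-\theta y}/2$. For the same reason, on $B_y$ the conditional probability of $\{\sigma_y<\infty\}$ given the past at $T_y$ is at most $\eta$.

After $T_y$, the process $\xi$ dominates the process started from a single particle at height $y$, placed at the server of a top particle. A translation by $y$ multiplies $\cC^\circ$ by $e^{\theta y}$. So the strong Markov property and Lemma~\ref{L.key} give
\begin{equation}\label{eq:level}
E_\ell\Big[1_{B_y}\int_{T_y}^{\sigma_y}\cC^\circ_t\,dt\Big]\ge P_\ell(B_y)\,ce^{\theta y}\ep\ge c\ep .
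\end{equation}

Define $d$ and $x_0$ by $e^{\theta d}=K'$ and $\eta_0e^{\theta x_0}=K'$. On $B_y$ we have $\sigma_y\le T_{y+d}$, so the intervals in \eqref{eq:level} are disjoint for $y=0,d,2d,\dots$ If $y\le x-x_0$, the interval lies in $[0,T_x)$, and $Y_t\le\eta_0e^{\theta x}$ on it. There are at least $c\min\{1+x,1/\ep\}$ admissible values of $y$, and summing over them proves \eqref{eq:accum}.

For $x\ge x_0$ the bound on $J_\ell(x)$ follows from \eqref{eq:identity} and Lemma~\ref{L.LH}. For $x<x_0$, note that with probability at least $e^{-\ell\lambda^*x_0}$ no job meets the initial particles during $[0,x_0]$. Since the integrand in \eqref{eq:identity} is nonnegative, $J_\ell(x)\ge e^{-\ell\lambda^*x_0}J_\ell(x+x_0)$.
\end{proof}

The last preliminary result handles $x$ much larger than $1/\ep$.

\begin{prop}\label{P.far}
For all $x\ge0$, $\ P_1(T_x<\infty)\le Ce^{-(\theta+c\ep)x}$.
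\end{prop}

\begin{proof}
Let $\Psi_\beta(t)=E_1\ip{e^{\beta\cdot}}{\xi(t)}$. We first find $t_n$ such that
\begin{equation}\label{eq:tn}
\Psi_\theta(t_n)\le1-c,\qquad t_n\psi(\theta+\ep)\le C .
\end{equation}

If $\alpha=1$, take $t_n=K(\log n)^2$ and $e^{\theta L}=n^2$. The particles below $-L$ contribute at most $1/n$ to $Y$. By \eqref{eq:first} and the central limit theorem,
$$\Psi_\theta(t_n)\le1/n+\mathbb P^2_0(S_{t_n}>-L)\le2/3$$
for a large constant $K$. Also $\psi(\theta+\ep)\le C\ep^2$, since $\psi'(\theta)=0$.

If $\alpha>1$, take $b=1/\ep$ and $t_n=2b/\psi'(\theta)$. The second bound in \eqref{eq:tn} is then clear. By \eqref{eq:linear} and \eqref{eq:coll}, $Y_t+c\int_0^t\cC^\circ_r\,dr$ is a supermartingale. Splitting the integral below at $t_n$ gives
$$c\,E_1\int_0^{T_b}\cC^\circ_t\,dt\le1-\Psi_\theta(t_n)+E_1[Y_{t_n};\,t_n<T_b].$$
The left side is bounded away from zero by \eqref{eq:accum}. By \eqref{eq:first} with $h(a)=e^{\theta(a\wedge b)}$, the last term is at most $\mathbb E^2_0[e^{-\theta(S_{t_n}-b)^+}]$. This tends to zero by the law of large numbers, and \eqref{eq:tn} follows.

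By \eqref{eq:first} and \eqref{eq:tn}, $\Psi_{\theta+\ep}(t_n)\le C$. Since $\Psi_\beta(t_n)$ is log-convex in $\beta$, there is a constant $s\in(0,1)$ such that $\Psi_\beta(t_n)\le1-c$ for $\beta=\theta+s\ep$. Additivity gives $\Psi_\beta(jt_n)\le\Psi_\beta(t_n)^j$. Apply the maximal inequality to the supermartingale in \eqref{eq:first} on each interval $[jt_n,(j+1)t_n]$. As $0\le t_n\psi(\beta)\le C$, we obtain
$$P_1(T_x<\infty)\le\sum_{j\ge0}(1-c)^je^{t_n\psi(\beta)}e^{-\beta x}\le Ce^{-\beta x},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Rate}]
Let $R(x)=P(W^{(n)}>x)/P(W>x)$. We have
$$P(W>x)-P(W^{(n)}>x)=E\big[u(x)^{\hat N}-u(x)^N\big]+E\big[J_{\hat N}(x)\big].$$
The first term lies between $0$ and $E[N;N>n]e^{-\theta x}\le Ce^{-\theta x}/n$. For the second, use Proposition~\ref{P.upper}, and use Proposition~\ref{P.lower} for one $\ell$ with $P(N=\ell)>0$. Together with Lemma~\ref{L.tail}, this gives
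\begin{equation}\label{eq:rel}
c\min\{1,(1+x)\ep\}\le1-R(x)\le C(1+x)\ep .
\end{equation}

{\em Lower bound.} By additivity, $P(W^{(n)}>x)\le E[N]P_1(T_x<\infty)$. So Proposition~\ref{P.far} gives $-\log R(x)\ge c\ep x-C$, which suffices when $(1+x)\ep$ exceeds a large constant. Below that constant, use $-\log R\ge1-R$ and \eqref{eq:rel}.

{\em Upper bound.} When $(1+x)\ep$ is below a small constant, \eqref{eq:rel} gives $R(x)\ge1/2$, and so $-\log R(x)\le2(1-R(x))\le C(1+x)\ep$. Otherwise let $j=\lceil2(1+x)\ep/c_2\rceil\le C(1+x)\ep$, so that \eqref{eq:moderate} applies to $y=x/j$. Restarting from a top particle each time that a further height $x/j$ is gained, we get
$$P(W^{(n)}>x)\ge P_1(T_{x/j}<\infty)^j\ge c_1^je^{-\theta x}.$$
Hence $-\log R(x)\le\log E[N]+j\log(1/c_1)\le C(1+x)\ep$.
\end{proof}

\end{document}
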